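# Connecting sequences of half-fibers on Enriques surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin, Mezzedimi and Veniani determined the Enriques surfaces on which every short sequence of half-fibers extends to a 4-sequence. We show, for every $n$ and in every characteristic, that whenever all shorter sequences extend to $n$-sequences, these extensions are unique up to exchanging one half-fiber at a time. Moreover, any two 4-sequences on any Enriques surface are related by such exchanges. It follows that all realizations of an Enriques surface as an Enriques sextic are Cremona equivalent, and that every automorphism is induced by a Cremona transformation.

## 1. Introduction

This paper concerns the uniqueness of extensions of $c$-sequences. Throughout, $X$ denotes an Enriques surface over an algebraically closed field $\Bbbk$ of any characteristic $p$.

A *$c$-sequence* is a set $F=\{F_1,\dots,F_c\}$ of half-fibers with $F_i.F_j=1$ for $i\ne j$. We allow $c=0$ and, until Section 5, we consider half-fibers up to numerical equivalence. The *non-degeneracy* $\operatorname{nd}(F)$ is the largest length of a sequence containing $F$. Its extreme values on $X$ are denoted by $\min\operatorname{nd}(X)$ and $\max\operatorname{nd}(X)$.

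Our starting point is the following classification by Martin, Mezzedimi and Veniani, which builds on work of Cossec and Dolgachev. The six types are defined by the dual graphs of $(-2)$-curves in [MMV2, §1].

**Theorem 1.1** ([MMV1], [MMV2, Theorem 1.3, Corollary 1.4]). *The following hold:*

1. *$\min\operatorname{nd}(X)\le2$ if and only if $X$ is of type $\tilde E_8$, $\tilde D_8$ or $\tilde E_7$. In this case, $\min\operatorname{nd}(X)=\max\operatorname{nd}(X)$.*
2. *$\min\operatorname{nd}(X)=3$ if and only if $X$ is of type $\tilde A_7$, $\tilde E_7^{(2)}$ or $2\tilde D_4$.*
3. *$\max\operatorname{nd}(X)=3$ if and only if $X$ is of type $\tilde E_7^{(2)}$.*

Moschetti, Rota and Schaffler listed the non-extendable sequences on complex Enriques surfaces with finite automorphism group [MRS1]. They also computed $\max\operatorname{nd}(X)$ for the 155 families of Brandhorst and Shimada [MRS2, MRS3].

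These results address the existence of extensions. Here, we ask how the different extensions of a sequence are related. The *extension graph* $\Gamma(F)$ has as vertices the half-fibers $G$ with $G.F_i=1$ for all $i$, and two of them are joined if their product is $1$. Two $n$-sequences differ by an *exchange* if they share $n-1$ members. Our main result is the following.

**Theorem 1.2.** *For an Enriques surface $X$ and an integer $n\ge2$, the following are equivalent:*

1. *$\min\operatorname{nd}(X)\ge n$.*
2. *For every sequence $F$ of length at most $n-2$, the graph $\Gamma(F)$ is connected and contains an edge.*
3. *Every sequence $F$ of length at most $n$ lies in an $n$-sequence, and any two $n$-sequences containing $F$ are joined by a chain of exchanges that keep $F$.*

We deduce it from a statement about arbitrary sequences. Note that the isolated vertices of $\Gamma(F)$ correspond to the non-extendable $(c+1)$-sequences containing $F$. With one possible exception, they are the only reason for $\Gamma(F)$ to be disconnected.

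**Theorem 1.3.** *Let $F$ be a $c$-sequence on $X$. Then at most one connected component of $\Gamma(F)$ contains an edge, unless all of the following hold: $p=2$, $c=5$, $\min\operatorname{nd}(X)\le6$, and some $|2F_i|$ has a half-fiber of type $\mathrm I_1^*$ and no special bisection.*

The sequences on $X$ are the simplices of a simplicial complex $\mathcal H(X)$. We determine its homotopy type in Theorem 3.1. Recall that a $d$-dimensional complex is *homotopy Cohen–Macaulay* if the link of every simplex with $c\ge0$ vertices is $(d-c-1)$-connected, where $(-1)$-connected means non-empty. Theorem 1.1 says when the links with $c\le3$ are non-empty. We strengthen it as follows.

**Corollary 1.4.** *For an Enriques surface $X$, the following are equivalent:*

1. *$X$ is of none of the six types in Theorem 1.1.*
2. *The $3$-skeleton of $\mathcal H(X)$ is homotopy Cohen–Macaulay of dimension $3$.*

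*Moreover, on every Enriques surface and for every $n\le4$, any two $n$-sequences are joined by a chain of exchanges.*

The last assertion is false for $n=8$, and the Cohen–Macaulay property cannot be added to Theorem 1.2 for all $n$ (see Section 4.1). We do not know whether the last assertion holds on every surface for $n=5,6,7$.

These results apply to projective models. By [MMV2, §5], every Enriques surface in characteristic $p\ne2$ is the minimal resolution of an *Enriques sextic*, a sextic in $\mathbb P^3$ that is double along the edges of a tetrahedron. We prove the corresponding uniqueness statement.

**Theorem 1.5.** *Assume that $p\neq2$ or that $X$ is classical. If $\varphi,\psi\colon X\to\mathbb P^3$ are two Enriques sextic models, then $\psi=\Phi\circ\varphi$ for a Cremona transformation $\Phi$ of $\mathbb P^3$. One can write $\Phi$ as a composition of linear maps and of maps preserving the general line that meets two opposite edges of the tetrahedron, in such a way that all intermediate surfaces are Enriques sextics.*

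*In particular, on each sextic model, every automorphism of $X$ is induced by a Cremona transformation.*

For quartic K3 surfaces, Oguiso showed that both the Cremona equivalence and the statement on automorphisms can fail [Og1, Og2].

Section 2 collects facts on isotropic classes and the Weyl group. In Section 3, we realize $\mathcal H(X)$ as a retract of the simplicial part of a hyperbolic honeycomb and treat the lengths $c\le1$. Section 4 contains the examples and the proof for $c\ge2$, which is the main part of the work. Section 5 is devoted to sextic models.

## 2. $c$-sequences

Let $L=\operatorname{Num}(X)\cong U\oplus E_8$. A *root* is a vector of square $-2$. Let $W$ be the group generated by the reflections in $(-2)$-curves, and let $\Delta$ be the set of $W$-translates of classes of $(-2)$-curves.

A *vertex* is a primitive, effective, isotropic class in $L$. Two vertices are *adjacent*, or *neighbors*, if their product is $1$. The half-fibers are the nef vertices. The $W$-orbit of a vertex $x$ contains exactly one half-fiber $x^+$, which we call the *image* of $x$ [MMV2, Lemmas 2.1 and 2.2].

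We use the following standard facts (see [CDL, Chapters 0 and 2, Theorem 4.10.3]).

* **(F1)** The set $\Delta$ is stable under the reflections in its elements. Each $r\in\Delta$ is effective up to sign, so it cannot be positive on one nef class and negative on another.
* **(F2)** The stabilizer in $W$ of a nef class is generated by the reflections in the $(-2)$-curves orthogonal to it. If $f$ is a half-fiber, then $\Delta\cap f^\perp$ consists of the roots of the lattices spanned by the components of the individual reducible fibers of $|2f|$. Such a lattice contains $2f$, and it contains $f$ exactly when the fiber is double.
* **(F3)** A genus one fibration has at most two double fibers. If one is of additive type, then $p=2$ and none is of multiplicative type.

By (F2), for every vertex $f$ we have
$$r\in\Delta\cap f^\perp\ \Longrightarrow\ 2f-r\in\Delta. \tag{2.1}$$

The next lemma is essentially due to Cossec [Cos, §3].

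**Lemma 2.1.** *Let $\sigma$ be a set of pairwise adjacent vertices, no two of which differ by an element of $\Delta$. Then some $w\in W$ satisfies $wx=x^+$ for all $x\in\sigma$. In particular, two adjacent vertices $x,y$ have the same image if $x-y\in\Delta$, and adjacent images otherwise.*

*Proof.* After applying an element of $W$, the sum of the members of $\sigma$ is nef. Suppose that $R.x<0$ for a $(-2)$-curve $R$ and some $x\in\sigma$. Then $R.y>0$ for some $y\in\sigma$. The projection of $R$ to the hyperbolic plane $\langle x,y\rangle$ has square $2(R.x)(R.y)\le-2$. This forces $R=x-y$, a contradiction. Finally, if $x-y\in\Delta$, then the reflection in $x-y$ interchanges $x$ and $y$. ∎

We say that a vertex $f$ *absorbs* a finite root system $R\subset\Delta\cap f^\perp$ if $R+\mathbb Zf\subset\Delta$. For nef $f$, this means that $R$ comes from double fibers. By (F2), an irreducible $R$ is absorbed as soon as $f-r\in\Delta$ for one $r\in R$. This applies in particular when $f$ is the null root of an extended Dynkin diagram in $\Delta$.

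Choose a neighbor $g$ of $f$, write $L=\langle f,g\rangle\oplus E_8$, and put $|v|^2=-v^2$ for $v\in E_8$. The neighbors of $f$ are the classes
$$g_v=g+v+\tfrac12|v|^2f\qquad(v\in E_8),$$
and $g_v.g_w=\frac12|v-w|^2$. The reflections in $\Delta\cap f^\perp$ act on $E_8\otimes\mathbb R$ as reflections in affine hyperplanes, which we call *mirrors*. If $g_v,g_w$ are adjacent and have the same image, then the bisector of $v$ and $w$ is a mirror. By (F1), no mirror strictly separates two nef neighbors of $f$.

**Lemma 2.2.** *With this notation, the following hold:*

1. *If $g_v^+=f^+$, then $g_w^+=f^+$ for all $w\in v+2E_8$.*
2. *If $f$ absorbs $R$, then $g_v^+$ depends only on the class of $v$ in $E_8/\mathbb ZR$, where $R$ is viewed in $f^\perp/\mathbb Zf=E_8$.*

*Proof.* For (1), we may assume $v=0$, and it suffices to treat $w=2t$ for a root $t$ of $E_8$. The root $g-f\in\Delta$ is orthogonal to $g_t$, so (2.1) gives $g_{2t}-f=2g_t-(g-f)\in\Delta$. For (2), the product of the reflections in $r$ and $r+f$ acts as the translation by $\pm r$. ∎

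Part (1) is an instance of the invariance of $\Delta$ under the $2$-congruence subgroup, proved in all characteristics in [BMS].

**Lemma 2.3.** *Let $T$ be a half-fiber such that $|2T|$ has a fiber of type $\mathrm{II}^*$. Write $L=\langle T,T_0\rangle\oplus E_8$, where $T_0$ is a vertex and $E_8$ is spanned by the eight multiple components. Then the nef neighbors of $T$ are among*
$$T_0,\qquad T_1=T_0+T+t,\qquad T_2=T_0+2T+v,$$
*where $t,v\in E_8$ have norms $2,4$ and depend only on the eight curves. In particular, $\operatorname{nd}(T)\le3$.*

*Proof.* A neighbor of $T$ has product at most $2$ with the cycle of type $\mathrm{II}^*$. If it is nef, then it either meets no multiple component, or meets just one, of multiplicity $2$, once. The two corresponding fundamental weights have norms $2$ and $4$. Finally, $T_0.T_2=2$. ∎

**Lemma 2.4.** *Let $f$ be a half-fiber that absorbs a system of type $D_6$ and has a neighbor $g$ with $g^+=f$. Then $f$ lies in at most one $5$-sequence.*

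*Proof.* Orthogonal projection identifies $E_8/D_6$ with $\mathbb Z^2$, with norm $(x_1^2+x_2^2)/2$. The roots orthogonal to $D_6$ become $(\pm2,0)$ and $(0,\pm2)$. Take $g$ as the origin. By Lemma 2.2, all points of $2\mathbb Z^2$ have image $f$, so the lines $x_i=m$ with $m$ odd are mirrors.

Hence, the nef neighbors of $f$ lie at distinct points among the eight boundary points of a single square of side $2$. Adjacent ones have Euclidean distance at most $2$. The only four of these points with mutual distances at most $2$ are the midpoints of the sides. ∎

## 3. The complex of half-fibers

Let $\mathcal G$ be the complex whose simplices are the sets of pairwise adjacent vertices, and let $\mathcal G_\sigma$ be the link of a simplex $\sigma$. By Lemma 2.1, the map $x\mapsto x^+$ is a simplicial retraction
$$\pi\colon\mathcal G\to\mathcal H(X).$$

The complex $\mathcal G$ is classical. The isometries of $L$ preserving the positive cone form the Coxeter group with diagram $T_{2,3,7}$, whose fundamental simplex has a single ideal vertex [Vin]. Wythoff's construction [Cox, Chapter XI], applied to this vertex, tessellates $\mathbb H^9$ by ideal simplices and cross-polytopes. The cross-polytopes are centered at the classes $h=a+b$, where $a,b$ are vertices with $a.b=2$. Every vertex $x$ satisfies $x.h\ge2$, with equality exactly for the $18$ vertices of the cross-polytope. The complex $\mathcal G$ consists of all cells except the open cross-polytopes.

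Let $\sigma$ have $n$ vertices. Then $\mathcal G_\sigma$ is obtained by deleting the open cross-polytopes from the $E_8$ honeycomb if $n=1$, and from the boundary of the Gosset polytope of dimension $10-n$ if $2\le n\le7$. In particular, $\mathcal G_\sigma$ is $(7-n)$-connected.

For $2\le n\le8$, the vertices of $\mathcal G_\sigma$ correspond to the lines on a del Pezzo surface of degree $n-1$, and $x.y-1$ is the intersection number of the two lines (cf. [DV]). Thus, adjacent vertices correspond to disjoint lines. For $n=6,7,8$, the incidence graph of the lines is the Petersen graph, a hexagon, and a path on three vertices, respectively. For $n\ge9$, the link has at most one vertex.

**Theorem 3.1.** *The complex $\mathcal H(X)$ is homotopy equivalent to a wedge of $8$-spheres, one for each ample class $a+b$, where $a,b$ are half-fibers with $a.b=2$. In particular, it is $7$-connected.*

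*Proof.* Adding the cross-polytopes to $\mathcal G$ gives a contractible complex, since it arises from $\mathbb H^9$ by removing disjoint horoballs and coning off the horospheres. Hence, $\mathcal G$ is $7$-connected, $H_9(\mathcal G)=0$, and $H_8(\mathcal G)$ is free on the boundaries $S_h$ of the cross-polytopes.

The retract $\mathcal H(X)$ is therefore $7$-connected. Its only reduced homology group is the free group generated by the $\pi_*S_h$. As $\pi$ is $W$-invariant, it suffices to consider nef $h$.

If $h$ is orthogonal to a $(-2)$-curve, then the corresponding reflection reverses the orientation of $S_h$, so $\pi_*S_h=0$. If $h$ is ample, then all vertices of $S_h$ are nef, since otherwise a reflection would produce a vertex $x$ with $x.h<2$. In this case, $\pi_*S_h=S_h$. These classes are independent, and the claim follows. ∎

The induction in the next proof is the standard "bad simplex" argument (see [HV, §2]).

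**Proposition 3.2.** *The link of every half-fiber in $\mathcal H(X)$ is connected if $\min\operatorname{nd}(X)\ge3$, and simply connected if $\min\operatorname{nd}(X)\ge4$.*

*Proof.* Let $k\in\{0,1\}$ and assume $\min\operatorname{nd}(X)\ge3+k$. Let $\sigma$ be a simplex of $\mathcal G$ with $n\ge1$ vertices, all with the same image. Call a vertex of $\mathcal G_\sigma$ *bad* if it also has this image, and let $A_\sigma$ be the full subcomplex on the other vertices. The link of a half-fiber $f$ in $\mathcal H(X)$ is a retract of $A_{\{f\}}$. So, it suffices to show that $A_\sigma$ is always $\min(k,7-n)$-connected.

**Claim.** *If $n\ge7-k$, then no bad vertex $x$ is non-adjacent to two other bad vertices $y,z$.*

Suppose otherwise. Passing to a face of $\sigma$, we may assume $n=7-k$. Then $x.y=x.z=2$ and $y.z=1$. Put $g_1=y$, $g_2=z$ and $\sigma=\{g_3,\dots,g_{n+2}\}$. The roots $g_i-g_{i+1}$ and $x-g_3$ lie in $\Delta$.

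If $n=6$, they form a diagram $E_8$. Then some fibration has a fiber of type $\mathrm{II}^*$, so $\min\operatorname{nd}(X)\le3$ by Lemma 2.3. If $n=7$, they form a diagram $\tilde E_8$ whose null root $\delta$ satisfies $\delta.g_9=1$. Then $\delta$ is a vertex absorbing $E_8$, so $\operatorname{nd}(\delta^+)\le2$ by Lemma 2.2. Both conclusions contradict our assumption, which proves the claim.

We now use descending induction on $n$. There is nothing to prove for $n\ge9$, and $A_\sigma\ne\emptyset$ for $n=8$ by the claim.

Let $n=7$. If $A_\sigma$ were empty or disconnected, its vertices would lie among three consecutive vertices of the hexagon. The other three would contradict the claim.

Let $n=6$ and $k=1$. Identify the ten vertices of $\mathcal G_\sigma$ with the edges of the complete graph $K_5$, so that adjacent means having a common endpoint. By the claim, the bad edges lie in a star or in a $K_4$. Hence, the graph $B$ formed by the other edges contains a $K_4$ or a star with four edges. In both cases, $B$ becomes simply connected when its triangles are filled in. The stars of $B$ span a subcomplex of $A_\sigma$ homotopy equivalent to $B$, and the remaining simplices of $A_\sigma$ correspond to the triangles of $B$. So, $A_\sigma$ is simply connected.

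Finally, let $n\le6-k$. One obtains $\mathcal G_\sigma$ from $A_\sigma$ by attaching the contractible joins $\tau*A_{\sigma\cup\tau}$ along $\partial\tau*A_{\sigma\cup\tau}$. Here, $\tau$ runs over the simplices of bad vertices, in order of increasing size. By induction, $A_{\sigma\cup\tau}$ is $(k+1-|\tau|)$-connected, so $\partial\tau*A_{\sigma\cup\tau}$ is $k$-connected. Since $\mathcal G_\sigma$ is $k$-connected, so is $A_\sigma$. ∎

## 4. Extension graphs

We start with examples that limit possible generalizations. After introducing coordinates in Section 4.2, we study two edges in different components of $\Gamma(F)$ in Sections 4.3–4.5. The results are assembled in Section 4.6.

**Notation.** Given a $c$-sequence $F$, a vertex $x$ of $\mathcal G_F$ has *color* $i$ if $x^+=F_i$, that is, if $x-F_i\in\Delta$. It is *free* if it has no color.

By Lemma 2.1, the images of the free vertices are the vertices of $\Gamma(F)$, and adjacent free vertices map to the same component. Thus, a vertex of $\mathcal G_F$ that is adjacent to free vertices over two different components is colored.

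### 4.1. Examples

**Example 4.1.** Let $X$ be Kondō's complex surface of type III. It contains twelve $(-2)$-curves whose dual graph is a square with each side replaced by two paths of length two. Every genus one fibration has a fiber of type $\mathrm I_4$, $\mathrm I_8$, $\mathrm I_0^*$ or $\mathrm I_2^*$ in this graph [Kon], [MRS1, §7.3.3]. The quadrangles are half-fibers. Of two octagons that differ along one side, exactly one is a simple fiber.

Let $D$ be one of the eight half-fibers whose fibration has a fiber of type $\mathrm I_2^*$, and let $R$ be the middle component of that fiber. Reading off intersection numbers, one finds that $D$ has exactly seven nef neighbors. They belong to the two fibrations with fibers $\mathrm I_0^*$, to one fibration with half-fibers $\mathrm I_4$, and to the four simple octagons through $R$. They form a $7$-sequence whose only extension is by $D$.

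We obtain eight $8$-sequences, none of which admits an exchange.

**Example 4.2.** Let $X$ be a generic complex Enriques surface with two disjoint $(-2)$-curves $r_1,r_2$. Then $\Delta$ consists of the roots congruent to $r_1$ or $r_2$ modulo $2$ (see [BG, §§2–3]). In particular, all products within $\Delta$ are even.

For $c\le8$, the link $\mathcal G_F$ of a $c$-sequence contains vertices $x,y,z$ with $x.y=x.z=2$ and $y.z=1$. If all three were colored, parity would force $x$ to have the color of both $y$ and $z$, and these two to have different colors. Hence, $\min\operatorname{nd}(X)\ge9$.

All pairs of orthogonal roots in $L$ are equivalent. So, there is a $2$-sequence $F$ with $r_i\equiv F_2+t_i$ modulo $2$, for orthogonal roots $t_1,t_2\in F^\perp$. Its colored vertices are the four classes $F_1+F_2\pm t_i$, and all other vertices of $\mathcal G_F$ are nef.

The complement of the link of $F$ in the $7$-sphere bounding the Gosset polytope retracts onto a graph, which joins each colored vertex to the centers of the cross-polytopes containing it. This graph has a cycle through the four colored vertices. By Alexander duality, the link has $H_5\ne0$. Thus, the $8$-skeleton of $\mathcal H(X)$ is not homotopy Cohen–Macaulay.

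### 4.2. Coordinates

Let $2\le c\le5$. Suppose that $a,b$ are free vertices with $a.b=2$ whose images lie in different components of $\Gamma(F)$. Put $h=a+b$, so that $h^\perp\cong D_9$. Choose an orthogonal basis $e_1,\dots,e_9$ of $h^\perp\otimes\mathbb Q$ with $e_i^2=-1$, such that the vertices of the cross-polytope are
$$u_i=\tfrac h2+e_i,\quad \bar u_i=\tfrac h2-e_i\quad(1\le i\le8),\qquad a=\tfrac h2+e_9,\quad b=\tfrac h2-e_9,$$
and such that $u_i=F_i$ for $i\le c$. Put $N=\{c+1,\dots,8\}$. For $j\in N$, both $u_j$ and $\bar u_j$ are colored, and we may interchange their names.

The roots $\rho$ with $\rho.h=1$ are the vectors
$$\rho_I=\tfrac h4+\tfrac12\sum_{i\notin I}e_i-\tfrac12\sum_{i\in I}e_i\pm\tfrac12e_9,\qquad I\subset\{1,\dots,8\},$$
where the sums run over $i\le8$ and the last sign alternates with the parity of $|I|$. Hence, the vertices $x$ of $\mathcal G_F$ with $x.h=3$ are the classes
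$$s_J=F_i+\rho_{J\cup\{i\}},\qquad J\subset N,$$
which do not depend on $i\le c$. We abbreviate $s_{\{6,7\}}$ to $s_{67}$, and so on.

We have $s_J.s_{J'}=\lceil|J\triangle J'|/2\rceil$. The vertex $s_J$ is adjacent to $u_j$ if $j\notin J$ and to $\bar u_j$ if $j\in J$, and it has product $2$ with the other one. It is adjacent to exactly one of $a,b$, which we denote by $o_J$ and which alternates with the parity of $|J|$. Moreover,
$$s_J=o_J+\rho_J,\qquad s_J+\bar u_j=s_{J\cup\{j\}}+o_J\quad(j\in N\setminus J). \tag{4.1}$$

Put $M=\{I:\rho_I\in\Delta\}$. Let $N_i$ be the set of $j\in N$ such that both $u_j,\bar u_j$ have color $i$. For $i\ne l$, let $N_{il}$ be the set of $j\in N$ such that their colors are $i$ and $l$.

**Lemma 4.3.** *The following hold:*

1. *$s_J$ has color $i$ if and only if $J\cup\{i\}\in M$, and $s_J^+=o_J^+$ if and only if $J\in M$.*
2. *If $J,J'\subset N$ differ by one element, then $s_J$ or $s_{J'}$ is colored.*
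3. *No two members of $M$ differ by one element.*
4. *Each color occurs as an index of at most one non-empty set $N_i$ or $N_{il}$.*
5. *Whether $I\in M$ depends on $I\cap(N_i\cup\{i\})$ only through the parity of its size.*
6. *Suppose that $N_{12}\neq\emptyset$ and that $u_j$ has color $1$ for all $j\in N_{12}$. Whether $I\in M$ depends on $I\cap(N_{12}\cup\{1,2\})$ only through*
$$m(I)=|I\cap(N_{12}\cup\{1\})|+|\{2\}\setminus I|.$$

*Proof.* Part (1) follows from the definitions and (4.1). In (2), the two vertices form a path from $a$ to $b$. In (3), the difference of the two roots would be $\pm(u_i-a)$ or $\pm(u_i-b)$, and it would lie in $\Delta$. This is impossible because $u_i^+\in F$.

If $u_j$ has color $i$, then $\bar u_i-\bar u_j=u_j-u_i\in\Delta$. So, $\bar u_j^+=\bar u_i^+$ is determined by $i$, and likewise with $u_j,\bar u_j$ interchanged. This proves (4).

Part (5) follows by applying the reflections in $e_j\pm e_i$ for $j\in N_i$. Part (6) follows by applying those in $e_j-e_1$ and $e_j+e_2$ for $j\in N_{12}$. ∎

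In the situation of (6), if $J\subset N$ and $k=|J\cap N_{12}|$, then $m$ takes the values $k$, $k+1$, $k+2$ on $J\cup\{2\}$, $J$, $J\cup\{1\}$, respectively.

### 4.3. Quadrilaterals

**Proposition 4.4.** *Let $2\le c\le5$. Suppose that $\{a,a'\}$ and $\{b,b'\}$ are edges in different components of $\Gamma(F)$, with $a.b=a.b'=a'.b=a'.b'=2$. Then we are in the exceptional case of Theorem 1.3.*

*Proof.* After renaming, $a'=s_\emptyset$ and $b'=s_{678}$. Put $f=u_5$. Then $f^+\in F$, so $\operatorname{nd}(f^+)\ge c+2$. The link of $\{u_1,\dots,u_5\}$ has sixteen vertices, namely $a,a',b,b'$ and
$$u_j,\quad\bar u_j,\quad s_j,\quad s_{jl}\qquad(j,l\in\{6,7,8\},\ j\ne l).$$
Each of these twelve has product $2$ with exactly one of $a,a',b,b'$, which we call its *type*, and is adjacent to the other three. The types of the four families are $b',a',a,b$, in this order. All twelve vertices are colored. By (F1), adjacent vertices of different types have different colors. The situation is invariant under the eight symmetries of the quadrilateral $a,b,a',b'$.

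There are at most five colors, so three of the twelve vertices share a color. A quartic del Pezzo surface contains no triangle of lines, so two of these three are adjacent, and hence of the same type. Taking their difference, we may assume $\alpha=e_7-e_6\in\Delta$.

The vertices $u_6,\bar u_7,s_7,s_{78}$ are pairwise adjacent and of different types. Therefore $c\ge4$, and we may assume that their colors are $1,2,3,4$. The roots
$$u_6-F_1,\qquad\bar u_7-F_2,\qquad s_7-F_3,\qquad s_{78}-F_4$$
are the leaves of a diagram $\tilde D_4$ with center $\alpha$, whose null root is $f$. Hence, $f$ absorbs $D_4$. By (F3), $p=2$ and no double fiber of $|2f^+|$ is multiplicative.

**Claim.** *We have $e_8-e_7\in\Delta$.*

Suppose not. Each of $u_8,\bar u_8,s_{67},s_8$ is adjacent to three of $u_6,\bar u_7,s_7,s_{78}$ and has a different color from those three. So, their colors lie in
$$\{4,5\},\quad\{3,5\},\quad\{1,5\},\quad\{2,5\},$$
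respectively. In this cyclic order, consecutive vertices have product $2$ and opposite vertices are adjacent.

Assume first that none has color $5$. Then $u_8-F_4$, $\bar u_8-F_3$, $s_{67}-F_1$, $s_8-F_2$ form a diagram $\tilde A_3$ with null root $f$, orthogonal to the $\tilde D_4$. So, $f$ absorbs $D_4+A_3$. As no double fiber is multiplicative, $f$ absorbs $D_4+D_4$ or $D_7$, according to whether the two systems come from different fibers or from the same one. (Note that $E_7$ does not contain $D_4+A_3$.) Now, $E_8/(D_4+D_4)$ has four elements, and $E_8/D_7$ is $\mathbb Z$ with norm $x^2/4$. In both cases, Lemma 2.2 gives $\operatorname{nd}(f^+)\le5$, a contradiction.

Assume instead that one has color $5$, so that $f=F_5$. Opposite vertices have different colors. By symmetry, we may therefore assume that $u_8,\bar u_8,s_{67}$ have colors $5,3,1$. Reflecting $u_8$ in $\bar u_8-F_3$ and then in $s_{67}-F_1$, we get the neighbor
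$$z=h+s_{67}-F_1-F_3$$
of $f$, with $z^+=f$. Modulo the span of the $\tilde D_4$, we have $h=u_6+\bar u_6\equiv F_1+F_2$ and, by (4.1), $b\equiv F_2+F_3-s_{67}$. Thus, $b\equiv z+2(F_2-z)$. Lemma 2.2 gives $b^+=f$, which is absurd. This proves the claim.

By the claim, the vertices $u_j,\bar u_j,s_j,s_{jl}$ all have colors $1,2,3,4$, respectively. We obtain a diagram $\tilde D_5$ with null root $f$. Its leaves $u_6-F_1$ and $s_{78}-F_4$ meet $e_7-e_6$, and its leaves $\bar u_8-F_2$ and $s_8-F_3$ meet $e_8-e_7$.

By Lemma 2.2, the image of a neighbor of $f$ depends only on its position in
$$\Lambda=E_8/D_5=\mathbb Z^3\cup(\mathbb Z+\tfrac12)^3.$$
The non-zero projections of the roots of $E_8$ are exactly the vectors of $\Lambda$ of norm $\frac34$, $1$ and $2$. So, two points at one of these squared distances have equal or adjacent images.

Each of $F_1,\dots,F_4$ meets its own leaf once and is orthogonal to the rest of the diagram. Hence, $F_1-F_4$ and $F_2-F_3$ project to vectors of norm $1$, and the other differences to vectors of norm $\frac34$. By (4.1) and $a+b=u_6+\bar u_6$, we have in $\Lambda$
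$$a=F_1+F_4-F_3,\quad a'=F_1+F_4-F_2,\quad b=F_2+F_3-F_4,\quad b'=F_2+F_3-F_1.$$
We may thus assume that the positions are
$$\begin{aligned}
F_1&=(0,0,0),&F_4&=(1,0,0),&b&=(0,1,0),&b'&=(1,1,0),\\
F_2&=(\tfrac12,\tfrac12,\tfrac12),&F_3&=(\tfrac12,\tfrac12,-\tfrac12),&a&=(\tfrac12,-\tfrac12,\tfrac12),&a'&=(\tfrac12,-\tfrac12,-\tfrac12).
\end{aligned}$$

No root of $\Delta\cap f^\perp$ projects to a vector of norm $\frac34$ or $1$. Indeed, such a root is not orthogonal to $D_5$, so $f$ would absorb it too. But every such vector is a difference of two of the eight points above, whose images are distinct. It follows that the corresponding double fiber of $|2f^+|$ is of type $\mathrm I_1^*$. All its other fibers give mirrors of the form $x_i\pm x_j=m$ with $m\in\mathbb Z$.

*Suppose that $c=4$.* By symmetry, we may assume $f^+=F_1$. The point $Q=(\frac32,\frac12,\frac12)$ has squared distances $1,2,\frac34,2,\frac34$ from $F_2,F_3,F_4,a,b'$. So, its image is equal or adjacent to each of $F_1,\dots,F_4,a,b'$. As $a$ and $b'$ lie in different components, $Q^+\in F$.

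By the previous paragraph, $Q^+\ne F_2,F_4$. Since $Q\equiv a'$ modulo $2\Lambda$, Lemma 2.2 shows that $Q^+\ne F_1$. Therefore $Q^+=F_3$, and $x_1+x_3=1$ is a mirror. The reflection in it maps $F_1$ to $(1,0,1)$, which is congruent to $b$ modulo $2\Lambda$. Hence $b^+=F_1$, a contradiction.

*Thus, $c=5$ and $f=F_5$.* The eight points represent all classes of $\Lambda/2\Lambda$, so no neighbor of $f$ has image $f$. In particular, $|2f|$ has no special bisection. It remains to find a non-extendable $6$-sequence.

By Lemma 2.1 and (F2), the nef neighbors of $f$ correspond bijectively to the points of $\Lambda$ in the closed chamber of the mirrors that contains the eight points. Suppose that the four planes $x_1\pm x_3\in\{0,1\}$ were all mirrors. Then $f$ would absorb a system $2A_1$ in $D_5^\perp=A_3$, so the second double fiber would be of type $\mathrm I_4$, contradicting (F3). Using the symmetries $x_1\mapsto1-x_1$ and $x_3\mapsto-x_3$, we may assume that $x_1+x_3=1$ is not a mirror.

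Put $P=(1,0,1)$. The only planes $x_i\pm x_j=m$ that separate $P$ from the interior of the tetrahedron $F_1F_2F_3F_4$ are $x_1+x_3=1$ and $x_2=x_3$. The latter separates $F_3$ from $a$, so it is not a mirror either. Hence, $P$ is the position of a half-fiber, and $\{f,F_1,F_2,F_4,b',P\}$ is a $6$-sequence. No further point of $\Lambda$ has squared distance at most $2$ from all of $F_1,F_2,F_4,b',P$, so this sequence is non-extendable. ∎

### 4.4. Extensions of 3-sequences

**Proposition 4.5.** *If $c=3$, then at most one component of $\Gamma(F)$ contains an edge.*

*Proof.* Suppose that $\{a,a'\}$ and $\{b,b'\}$ are edges in different components. Each $F_i$ then lies in two different $5$-sequences. By Lemma 2.4, we reach a contradiction once we find an $F_i$ that absorbs $D_6$ and whose color occurs.

Put $H=F_1+F_2+F_3$. Two vertices $x,y$ of $\mathcal G_F$ satisfy $x.y\le3$, with equality if and only if $x+y=H$. By Proposition 4.4, one or two of the four products between the edges equal $3$, and the others equal $2$. We choose the notation so that $a.b=2$, and use the coordinates of Section 4.2.

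*Case 1: $a+b'=a'+b=H$.* By (F1), a root of $\Delta$ orthogonal to $H$ is orthogonal to $a$ and $b$. So, adjacent vertices of the same color have the same products with $a$ and with $b$.

For each of the ten vertices $u\in\{u_j,\bar u_j:j\in N\}$, put $u'=u+H-h$. This vertex is adjacent to $a'$ and $b'$, hence colored. It is also adjacent to $u$ and to every $s_J$ adjacent to $u$. The products of $u,s_J,u'$ with $h$ are $2,3,4$. So, if $s_J$ is colored, these three vertices have three different colors.

By Lemma 4.3(2), at least sixteen of the $s_J$ are colored. Any two $s_J$ with non-complementary indices have a common neighbor $u$. Therefore, all colored $s_J$ have the same color, say $3$.

If $J,J'$ differ by one element, then $s_J.a\ne s_{J'}.a$, so exactly one of $s_J,s_{J'}$ is colored. Hence, the colored $s_J$ are those with $|J|$ of one fixed parity. Their differences give $\pm e_j\pm e_l\in\Delta$ for all distinct $j,l\in N$. Consequently, all ten vertices $u$ have the same color, say $1$, and all $u'$ have color $2$.

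The roots $\pm e_j\pm e_l$ with distinct $j,l\in N\cup\{1\}$ form a system $D_6$ in $\Delta\cap F_3^\perp$. It is absorbed by $F_3$, because $F_3-(u_4-F_1)=\bar u_4'-F_2\in\Delta$.

*Case 2: $a'+b'=H$, and the other three products are $2$.* We may assume $a'=s_\emptyset$ and $b'=s_N$. For $j\ne l$, the root $u_j-\bar u_l$ has opposite signs on $a'$ and $b'$, so $u_j$ and $\bar u_l$ have different colors. In particular, $|N_i|\le1$ for all $i$. By Lemma 4.3(4), we may assume that $N=N_{12}\cup N_3$ with $N_3\subset\{8\}$, and that $u_j$ has color $1$ for all $j\in N_{12}$.

By Lemma 4.3, we can regard $M$ as a set of pairs $(m,t)$, where $t\in\mathbb Z/2$ is the parity of $|I\cap(N_3\cup\{3\})|$. Say that $J\subset N$ has *weight* $(k,t)$ if $k=|J\cap N_{12}|$ and $t=|J\cap N_3|$. Then $s_J$ is colored if and only if $M$ contains one of
$$(k,t),\qquad(k+2,t),\qquad(k+1,t+1),$$
and $s_J^+=o_J$ if and only if $(k+1,t)\in M$. For $J=\emptyset$ and $J=N$, none of these four pairs lies in $M$. We now apply Lemma 4.3(2) and (3).

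Suppose that $N_3=\{8\}$. The weights $(1,0)$ and $(3,1)$ are colored. So, $M$ contains $(3,0)$ or $(2,1)$, and it contains $(3,1)$ or $(4,0)$. The only compatible choice is $(2,1),(4,0)\in M$. Hence, $\Delta$ contains $\rho_{48}$ and $\rho_{12567}$, whose sum is $F_3$. The root $\rho_{48}$ and the roots $e_j-e_1$, $e_j+e_2$ for $j\in N_{12}$ generate a system $D_6$, which $F_3$ absorbs.

Suppose that $N_3=\emptyset$. The sets of sizes $1$ and $4$ are colored, and so are those of size $2$ or those of size $3$. Thus, $M$ meets each of
$$\{(3,0),(2,1)\},\qquad\{(4,0),(5,1)\},\qquad\{(3,0),(4,0),(3,1),(4,1)\}.$$
It must therefore contain $(3,0)$ or $(4,0)$. Interchanging the two edges and the colors $1,2$ if necessary, we may assume $(3,0)\in M$. Then $(5,1)\in M$. Hence, $\Delta$ contains $\rho_{45}$ and $\rho_{13678}$, whose sum is $F_2$. The root $\rho_{45}$ and the roots $e_j-e_1$ for $j\in N$ generate a system $D_6$, which $F_2$ absorbs. ∎

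### 4.5. Extensions of 2-sequences

**Proposition 4.6.** *If $c=2$, then at most one component of $\Gamma(F)$ contains an edge.*

*Proof.* For a vertex $x$ of $\mathcal G_F$, put $x^*=2F_1+2F_2-x$. This is again a vertex of $\mathcal G_F$, and $x^*.y=4-x.y$ for every vertex $y$ of $\mathcal G_F$. By (2.1), $x^*$ is free if and only if $x$ is.

Suppose that two components contain edges, and let $A,B$ be the sets of free vertices lying over them.

**Claim.** *There are $a\in A$ and $b\in B$ with $a.b=2$.*

Otherwise, $x.y\ge3$ for all $x\in A$ and $y\in B$. Then $x^*$ is equal or adjacent to $y$, so $x^*\in B$. It follows that $A$ is a simplex, whence $|A|\le8$.

Choose $a,a'\in A$ with different images. They have $27$ common neighbors in $\mathcal G_F$, so one of these, say $z$, is colored. There are ten vertices $t$ of $\mathcal G_F$ with $t.a=t.z=1$ and $t.a'=2$. For each of them, $t'=t+a'-a$ is a vertex adjacent to $a',z,t$, with $t'.a=2$.

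Since $A$ is a simplex, $t$ and $t'$ are colored. Their colors differ, because $a'-a\notin\Delta$. So, $z-t$ or $z-t'$ lies in $\Delta$. Reflecting $a'$ in the former root, or $a$ in the latter, we get $a'+t-z\in A$. Thus $|A|\ge10$, and this contradiction proves the claim.

We use the coordinates of Section 4.2 for $a$ and $b$. Call $s_J$ *new* if it is free and $s_J^+\ne o_J^+$.

**Claim.** *If $s_J$ and $s_{N\setminus J}$ are both free for some $J$, then there are new vertices $s_{J'}$ with $|J'|$ of either parity.*

Since $|N|=6$, we may assume that both are adjacent to $b$. As $s_J.s_{N\setminus J}=3$, the vertices $b^*,s_J^*,s_{N\setminus J},b$ form a path of free vertices. Hence, $b^*\in B$.

A vertex $x$ with $(x.a,x.b)=(1,3)$ is adjacent to $a$ and $b^*$, so it is colored. Passing to $x^*$, the same holds if $(x.a,x.b)=(3,1)$. Therefore, all free neighbors of $a$ and $b$ are of the form $s_{J'}$. Neither $a^+$ nor $b^+$ is isolated in $\Gamma(F)$. So, by Lemma 2.1, each of $a,b$ has a free neighbor whose image differs from its own. This proves the claim.

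By Lemma 4.3(4), either $N=N_1\cup N_2$ or $N=N_{12}$.

In the first case, Lemma 4.3(3) and (5) show that all members of $M$ have the same parity. So, the $s_J$ of one parity are all free. Those of the other parity are all colored by Lemma 4.3(2). This contradicts the last claim.

In the second case, we regard $M$ as a subset of $\{0,\dots,8\}$ by means of $m$. If $|J|=k$, then $s_J$ is colored if and only if $M$ meets $\{k,k+2\}$, and new if and only if $M$ misses $\{k,k+1,k+2\}$. Distinct elements of $M$ differ by at least $3$, by Lemma 4.3(3) and because no vertex has two colors. By Lemma 4.3(2), $M$ meets any four consecutive integers in $\{0,\dots,8\}$.

These conditions exclude new vertices of sizes $k<k'$ of opposite parity. Indeed, if $k'-k\in\{1,3\}$, then $M$ misses four consecutive integers. If $k'-k=5$, then $M$ contains both $k+3$ and $k+4$.

By the last claim, the size $3$ is colored, and so is one of the sizes $2,4$. Thus, $M$ meets both $\{3,5\}$ and $\{2,4,6\}$, so it contains $\{3,6\}$ or $\{2,5\}$. Interchanging the colors, we may assume $3,6\in M$. Then $s_{34}$ is free and $s_{567}$ is colored. However,
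$$s_{567}^*-s_{34}=\tfrac h2+e_1+e_2-e_8=\rho_{38}+\rho_{45678}.$$
This is a root and a sum of two elements of $\Delta$, so it lies in $\Delta$. Hence, $s_{34}$ has the same image as the colored vertex $s_{567}^*$, a contradiction. ∎

### 4.6. Proofs of the main results

*Proof of Theorem 1.3.* For $c=0$, use Theorem 3.1. For $c=1$, use Proposition 3.2, noting that there are no $3$-sequences if $\min\operatorname{nd}(X)\le2$. For $c=2,3$, use Propositions 4.6 and 4.5.

For $c\ge4$, any two vertices of $\mathcal G_F$ have product at most $2$. So, two edges in different components give a quadrilateral of lines. For $c=4,5$, Proposition 4.4 applies. For $c\ge6$, there are no such quadrilaterals. ∎

*Proof of Theorem 1.2.* Assume (1), and let $F$ have length $c\le n-2$. Then $\Gamma(F)$ is non-empty and has no isolated vertices. The exceptional case of Theorem 1.3 does not occur, since $c=5$ would give $\min\operatorname{nd}(X)\ge7$. This proves (2). Conversely, (2) implies that every sequence of length at most $n-1$ extends, which is (1). Clearly, (3) implies (1).

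It remains to deduce the connectedness in (3) from (1) and (2). We use descending induction on $c$, the cases $c\ge n-1$ being trivial. Given two $n$-sequences containing $F$, choose a member of each outside $F$. Join these members by a path $G_0,\dots,G_r$ in $\Gamma(F)$, and extend each $F\cup\{G_{i-1},G_i\}$ to an $n$-sequence. In the resulting list, consecutive $n$-sequences contain a common $F\cup\{G_i\}$, so the induction hypothesis applies. ∎

*Proof of Corollary 1.4.* Condition (1) means that $\min\operatorname{nd}(X)\ge4$. It implies the required connectivity of the links for $c=0,1,2,3$ by Theorem 3.1, Proposition 3.2, Theorem 1.2 and the definition, respectively. Conversely, (2) implies that all these links are non-empty.

By Theorems 1.1 and 1.2, the last assertion remains to be proved only for $n=4$ and the types $2\tilde D_4$ and $\tilde A_7$. A surface of type $2\tilde D_4$ has a single $4$-sequence [MMV2, §4.1].

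Let $X$ be of type $\tilde A_7$. Call a half-fiber *thin* if its fibration has a fiber of type $\mathrm{II}^*$. By [MMV2, §§4.2–4.3], every non-extendable $3$-sequence on $X$ has a triangle graph of type $(E_8,A_1,A_1)$ or $(E_7,D_8,A_1)$, and hence a thin member. By Lemma 2.3, no $4$-sequence has a thin member.

Let $T,T'$ be adjacent and thin. If a root $r\in\langle T,T'\rangle^\perp$ were not in $\Delta$, then $r+T$ and $r+T'$ would be in $\Delta$ by (F2). So would their difference $T-T'$, which is absurd. Therefore, $T'=T_0$ in the notation of Lemma 2.3.

Conversely, if $T_0$ is nef, then it is thin, and its nef neighbors are among $T$, $T_1$ and $T_2'=T+2T_0+v$. Note that $T_2.T_2'=5-4=1$.

Given two $4$-sequences, choose a $3$-sequence in each and join these by exchanges, using Theorem 1.2. Consider a maximal segment of the chain in which every term has a thin member and consecutive terms share one. For some thin $T$, its terms are among
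$$\{T,T_1,T_2\},\qquad\{T,T_0,T_1\},\qquad\{T_0,T_1,T_2'\}.$$
The terms just before and after the segment each contain $\{T_1,T_2\}$ or $\{T_1,T_2'\}$. So, we can delete the segment or replace it by $\{T_1,T_2,T_2'\}$. Repeating this, we obtain a chain without thin members, all of whose terms are extendable.

Two consecutive terms now give non-isolated vertices in the extension graph of their common $2$-sequence. By Theorem 1.3, these vertices are joined by a path. The edges of these paths yield the desired chain of $4$-sequences. ∎

## 5. Projective models of Enriques surfaces

A $3$-sequence is *special* if $F_1+F_2-F_3$ is numerically equivalent to an effective divisor. This does not depend on the order, and at most one of the four $3$-sequences in a $4$-sequence is special [MMV2, Propositions 3.2 and 5.1].

**Proposition 5.1.** *Any two non-special $3$-sequences on an Enriques surface are joined by a chain of exchanges through non-special $3$-sequences.*

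*Proof.* By [MMV2, §§4.1 and 4.3], a non-special non-extendable $3$-sequence exists only on a surface of type $2\tilde D_4$, where it shares two members with the $4$-sequence. One exchange thus makes it extendable and keeps it non-special. So, we may assume that both given sequences lie in $4$-sequences, which are joined by exchanges by Corollary 1.4.

Any two $3$-sequences inside one $4$-sequence differ by an exchange. Let $F\cup\{G\}$ and $F\cup\{G'\}$ be consecutive $4$-sequences. If $F$ is non-special, we pass from one to the other through $F$. Otherwise, $\{F_1,F_2,G\}$ and $\{F_1,F_2,G'\}$ are non-special and differ by an exchange. ∎

From now on, assume that $p\ne2$ or that $X$ is classical. We distinguish the two half-fibers $F_i,F_i'$ of a fibration. An *Enriques sextic model* of $X$ is the morphism $\varphi\colon X\to\mathbb P^3$ given by a basis of $H^0(X,F_1+F_2+F_3)$ for a non-special $3$-sequence. It is birational onto an Enriques sextic and maps the six half-fibers to the edges of the tetrahedron [CDL, Theorem 3.5.1].

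*Proof of Theorem 1.5.* By Proposition 5.1, it suffices to treat models $\varphi,\psi$ given by $|F_1+F_2+F_3|$ and $|F_1+F_2+G|$. This includes the case $G=F_3'$.

Let $y_i,y_i'$ be sections defining $F_i,F_i'$. The sections
$$x_0=y_1y_2y_3,\qquad x_1=y_1y_2'y_3',\qquad x_2=y_1'y_2y_3',\qquad x_3=y_1'y_2'y_3$$
are independent, since a relation would make $F_1+F_2-F_3'$ effective. After a linear transformation, they define $\varphi$. Consider the birational coordinates
$$\xi=x_0/x_3,\qquad\eta=x_1/x_2,\qquad\zeta=x_2/x_3$$
on $\mathbb P^3$. The fibers of $(\xi,\eta)$ are the lines meeting two opposite edges of the tetrahedron. On $X$, the functions $\xi$ and $\eta$ depend only on $F_1,F_2$. Making the same choices for $\psi$, we obtain
$$\Bbbk(X)=\Bbbk(\xi,\eta,\varphi^*\zeta)=\Bbbk(\xi,\eta,\psi^*\zeta).$$

Since $X$ is not birationally ruled, $\xi$ and $\eta$ are algebraically independent. They define the pencils $|F_1+F_2|$ and $|F_1+F_2'|$, so the degree of $\Bbbk(X)$ over $\Bbbk(\xi,\eta)$ is at most $(F_1+F_2)^2=2$. It equals $2$, because $X$ is not rational. Hence,
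$$\psi^*\zeta=A\,\varphi^*\zeta+B$$
for some $A,B\in\Bbbk(\xi,\eta)$ with $A\ne0$. The Cremona transformation $\Phi(\xi,\eta,\zeta)=(\xi,\eta,A\zeta+B)$ satisfies $\psi=\Phi\circ\varphi$.

For the last assertion, apply the result to $\psi=\varphi\circ g$ with $g\in\operatorname{Aut}(X)$. ∎

## References

[BG] S. Brandhorst, V. González-Alonso, *Orbits of smooth rational curves on Enriques surfaces*, arXiv:2507.07516.

[BMS] S. Brandhorst, G. Martin, T. Schnieders, *The cone conjecture for Enriques surfaces in any characteristic*, arXiv:2604.05827.

[Cos] F. Cossec, *On the Picard group of Enriques surfaces*, Math. Ann. 271 (1985).

[CDL] F. Cossec, I. Dolgachev, C. Liedtke, *Enriques surfaces I*, Springer, 2025. Theorem numbers are as cited in [MMV2].

[Cox] H. S. M. Coxeter, *Regular polytopes*, 3rd ed., Dover, 1973.

[DV] P. Du Val, *On the directrices of a set of points in a plane*, Proc. London Math. Soc. (2) 35 (1933).

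[HV] A. Hatcher, K. Vogtmann, *Tethers and homology stability for surfaces*, Algebr. Geom. Topol. 17 (2017).

[Kon] S. Kondō, *Enriques surfaces with finite automorphism groups*, Japan. J. Math. 12 (1986).

[MMV1] G. Martin, G. Mezzedimi, D. C. Veniani, *On extra-special Enriques surfaces*, arXiv:2201.05481.

[MMV2] G. Martin, G. Mezzedimi, D. C. Veniani, *Enriques surfaces of non-degeneracy 3*, arXiv:2203.08000.

[MRS1] R. Moschetti, F. Rota, L. Schaffler, *A computational view on the non-degeneracy invariant for Enriques surfaces*, arXiv:2202.01775.

[MRS2] R. Moschetti, F. Rota, L. Schaffler, *The non-degeneracy invariant of Brandhorst and Shimada's families of Enriques surfaces*, arXiv:2309.14981.

[MRS3] R. Moschetti, F. Rota, L. Schaffler, *Enriques surfaces with non-generic non-degeneracy*, arXiv:2512.18812.

[Og1] K. Oguiso, *Quartic K3 surfaces and Cremona transformations*, arXiv:1110.4726.

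[Og2] K. Oguiso, *Isomorphic quartic K3 surfaces in the view of Cremona and projective transformations*, arXiv:1602.04588.

[Vin] È. B. Vinberg, *Some arithmetical discrete groups in Lobačevskiĭ spaces*, in: Discrete subgroups of Lie groups and applications to moduli, Oxford Univ. Press, 1975.
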